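# An exact Poisson law for the false alarms of a coincident gravitational-wave search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational-wave searches estimate their background from the data being searched and then treat false alarms as a Poisson process with that mean. Both steps are approximate, and signals bias the estimate. We give a background estimate for which the Poisson law is a theorem. Each candidate stays in the background above its own rank and is removed below it, and each background sample receives a weight found by counting. For two detectors and a product ranking statistic, the events in signal-free data then form exactly a unit-rate Poisson process, for any noise distribution and any length of data. For any number of detectors and any ranking, with signals present, the false alarms are bounded by such a process. We assume that noise segments are exchangeable in time, and we bound the cost of departures from this. The result gives rigorous joint significances far below the time-slide limit, and simultaneous lower bounds on the number of signals in a catalog. For a fixed number of signals, the joint false alarm probability is the product of the individual ones up to logarithmic factors. We prove that no valid method does better.

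## I. INTRODUCTION

The noise of gravitational-wave (GW) detectors contains glitches whose distribution is unknown. The false alarm probability (FAP) of a coincident event must therefore be measured from the data, usually by time slides [1]. Cannon, Hanna and Keppel (CHK) [2] instead multiplied single-detector distributions, and used Poisson statistics to combine several marginal events into one detection. Their approach has been developed into the significance estimate of the GstLAL pipeline [3,4].

All such backgrounds face the same choice. Candidates that are left in can be signals, which hide weaker signals. Candidates that are taken out can be noise, in which case significance is overstated. Capano *et al.* [5] compared the two options by simulation and recommended keeping all samples for a first detection. Current analyses compromise by removing only confident events, either by hand [6] or hierarchically [7], for instance at a false alarm rate below one per century [8]. To our knowledge, none of these prescriptions has a finite-sample guarantee on the joint distribution of false alarms. That distribution is what a statement about a population requires.

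We present a prescription that has such a guarantee. It assigns to the $k$th loudest event a number $\Lambda_k$ that replaces the expected count of louder noise events. We prove that the values belonging to noise events lie above the arrival times of a unit-rate Poisson process, with equality in the two-detector setting of CHK. We then construct a population test whose FAP has the best possible exponent.

Section II defines the estimate. Section III proves the Poisson law and its consequences. Section IV compares it with existing prescriptions in a solvable example. The appendices treat computation and weaker noise assumptions.

## II. METHOD

### A. Ranking events

We model a search with $D\ge2$ detectors as follows.

i) The data are cut into $n$ time segments. The *record* of a segment in one detector is whatever the pipeline keeps from it, such as a trigger, a list of triggers, or nothing. Independent random tags make all records distinct.

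ii) A *tuple* consists of one record from each detector. The $n^D$ tuples are totally ordered by a ranking $\succ$ that depends on the data only through the $D$ unordered lists of records. The $n$ tuples of simultaneous records are the *events*, $z_1\succ\dots\succ z_n$.

iii) An unknown set $S$ of at most $s$ segments is affected by signals. The records in $S$ are arbitrary, and we call all other records noise. Given $S$, the law of the data is unchanged if the noise records of any one of the detectors $2,\dots,D$ are permuted in time.

Assumption iii) holds if the detectors are independent and each has independent, identically distributed noise records. It places no restriction on the glitch distribution. It is stronger than invariance under time shifts, and some strengthening is needed. A law that is uniform over the $n^{D-1}$ relative cyclic shifts of a data set gives that data set probability at least $n^{-(D-1)}$. Shift invariance alone therefore cannot support a smaller FAP.

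A *pairing* of $D$ equally long lists is a set of tuples that uses every record once. Let $\mathcal G$ consist of $S$, the data in $S$, the time series of detector 1, and the unordered noise lists. Given $\mathcal G$, the ranking is fixed and the noise events form a uniformly random pairing of the noise lists.

We call a ranking *monotone* if each detector's records can be ordered by loudness so that replacing a record by a louder one always moves a tuple up. The product likelihood ratio $\mathcal L=\prod_d\mathcal L_d$ is monotone when the coincidence test ignores the trigger parameters, as CHK assume in factoring their background. Ties are broken lexicographically by loudness. Rankings that test template or phase consistency need not be monotone, and our bounds cover them too.

### B. Computing the FAP

We need the probability that a tuple is an event, given that the tuples above it are not.

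**Lemma.** Take $D$ lists of $m$ records, a set $F$ of tuples, and a tuple $f\notin F$ that shares a record with $c$ members of $F$. If $M$ is uniform over the pairings that avoid $F$, then

$$P(f\in M)\le\frac1{\max(1,\;m^{D-1}-c)}.\tag{1}$$

Equality holds if $D=2$, the ranking is monotone, and $F$ is the set of tuples above $f$.

*Proof.* We use the switching method [9]. Fix a pairing $M$ that avoids $F$ and contains $f$. Name each record by the member of $M$ that contains it. A tuple is then a word of length $D$ in an alphabet of $m$ letters. The tuples that share a record with $f$ are the words containing the letter $f$.

Given such a word, group positions with equal letters into blocks $P_0,\dots,P_{b-1}$, ordered by first position. Rotating the letters cyclically among the blocks gives a class of $b$ words. These classes partition the words containing $f$. Each class has exactly one word that begins with $f$, so there are $m^{D-1}$ classes.

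Let that word be $W_0$, with letter $e_p$ on $P_p$, so that $e_0=f$. The class consists of the words $W_t$ with letter $e_{p-t}$ on $P_p$, where indices are taken modulo $b$. In each position these words show each letter $e_p$ once. Replacing $e_0,\dots,e_{b-1}$ by $W_0,\dots,W_{b-1}$ therefore turns $M$ into a pairing $M'$. At most $c$ classes contain a member of $F$, so at least $m^{D-1}-c$ classes give an $M'$ that avoids $F$.

Both $M$ and the class can be recovered from $M'$. The $W_t$ are the members of $M'$ that share a record with $f$. The word $W_t$ agrees with $f$ exactly on $P_t$, which identifies the blocks and the labels. Then $e_q$ is the tuple that agrees with $W_{p-q}$ on $P_p$ for every $p$. So the pairings that avoid $F$ outnumber those among them that contain $f$ by a factor of at least $m^{D-1}-c$. This proves (1).

For the equality, number each list from the loudest record and write $f=(r,r')$. The set $F$ forbids record $i$ of detector 1 from taking the first $\nu_i$ records of detector 2, where $\nu_1\ge\nu_2\ge\cdots$. Choosing partners for $i=1,2,\dots$ in turn gives the classical count [10] of $\prod_i(m-\nu_i-i+1)$ allowed pairings. Here $\nu_r=r'-1$ and $c=r+r'-2$, so the $r$th factor is $m-c$. Forbidding $f$ as well keeps the $\nu_i$ ordered and lowers this factor by one. Hence $P(f\in M)=1/(m-c)$. ∎

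Now move down the ranked list of tuples, deleting the records of each event after passing it. A tuple is *live* if none of its records has been deleted when we reach it. Every event is live.

On reaching a live tuple $e$, let $k(e)$ be the number of events already passed. Let $c(e)$ be the number of tuples already passed that share a record with $e$ and contain no deleted record. Define

$$B(e)=\max\left\{1,\;[n-s-k(e)]_+^{D-1}-c(e)\right\},\tag{2}$$

$$w(e)=\begin{cases}-\ln[1-1/B(e)]&\text{if $e$ is not an event},\\ -\ln[1-U_k/B(e)]&\text{if } e=z_k.\end{cases}\tag{3}$$

The $U_k$ are independent uniform variables on $(0,1)$. They serve only to remove discreteness, and setting $U_k=1$ preserves every validity bound below. Our estimate is

$$\Lambda_k=\sum_{\text{live }e\,\succeq\,z_k}w(e).\tag{4}$$

The usual all-samples estimate gives weight $n^{-(D-1)}$ to every tuple above $z_k$. Equation (4) sums over fewer tuples, with weights

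$$w(e)\le 1/[B(e)-1].\tag{5}$$

The two weights agree to leading order when $s+k\ll n$ and $c\ll n^{D-1}$. The term $c$ matters when a single record is loud enough to make a false alarm with a large fraction of its possible partners.

Deletion limits the damage that a signal can do. Take $D=2$ and a monotone ranking, and let $z_l$ have single-detector ranks $(r,r')$. Fewer than $r+r'$ live tuples contain one of its records, and each has $c\le r+r'-2$. Together they contribute at most

$$\frac{r+r'}{n-s-l-r-r'}\tag{6}$$

to any $\Lambda_k$, provided the denominator is positive. This holds however loud the signal is. In the all-samples estimate, each of its two records can contribute 1.

Part of the remaining contribution can also be discarded. Say that a live tuple is *owned* by the highest event with which it shares a record. Let $A_l$ be the total weight owned by $z_l$, and let $\Lambda_k^0$ be the part of (4) not owned by $z_1,\dots,z_{k-1}$. For $j\le k$ define

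$$\Lambda_{k,j}=\Lambda_k^0+\text{the sum of the $j-1$ largest of }A_1,\dots,A_{k-1}.\tag{7}$$

Thus $\Lambda_{k,1}$ is a weighted form of hierarchical removal, and $\Lambda_{k,k}=\Lambda_k$. Restoring the $j-1$ worst cases follows the idea of Romano and Wolf [11]. The FAP of the loudest event is $1-e^{-\Lambda_1}$, as the next section justifies.

## III. FALSE ALARMS AS A POISSON PROCESS

CHK converted the expected count $\lambda$ at the $N$th event into the tail probability

$$P(N|\lambda)=1-e^{-\lambda}\sum_{i<N}\frac{\lambda^i}{i!}\le\frac{\lambda^N}{N!}.\tag{8}$$

They took Poisson statistics as an assumption. So do the Event Stacking Test [12], which calibrates the choice of $N$, and the mixture analysis of Farr *et al.* [13]. Random permutations give a valid test without that assumption [14], but require about $1/p$ draws to establish a FAP of $p$, and test only whether any signal is present. Finite-sample error bounds for pooled backgrounds [15,16] concern independent tests, whereas tuples share records. The following theorem replaces the assumption.

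**Theorem 1.** Under i)–iii), one can construct, jointly with the data, the arrival times $\Gamma_1<\Gamma_2<\cdots$ of a unit-rate Poisson process with the following properties.

(a) For all $k$ and $j$, if $z_k$ is the $j$th loudest noise event, then

$$\Gamma_j\le\Lambda_{k,j}\le\Lambda_k.\tag{9}$$

(b) If $D=2$, $s=0$ and the ranking is monotone, then $\Lambda_k=\Gamma_k$ for every $k\le n$.

*Proof.* Condition on $\mathcal G$ and write the noise events as $y_1\succ y_2\succ\cdots$. Condition also on $y_1,\dots,y_{j-1}$ and their uniform variables. There remain $m=n-|S|-j+1$ noise records in each detector. List the tuples of these records that lie below $y_{j-1}$ as $f_1\succ f_2\succ\cdots$ (for $j=1$, list all of them).

Write $y_j=f_I$ and $q_i=P(I=i\mid I\ge i)$. With $U$ the uniform variable attached to $y_j$, define $E_j$ by

$$e^{-E_j}=(1-Uq_I)\prod_{i<I}(1-q_i).\tag{10}$$

Given $I=i$, the right side is uniform between $P(I>i)$ and $P(I\ge i)$. These intervals tile $(0,1)$, and the $i$th has length $P(I=i)$. So $e^{-E_j}$ is uniform, whatever we conditioned on, and the $E_j$ are independent unit exponentials. This is the time-rescaling argument in its discrete form [17]. Extend the sequence by independent exponentials and set $\Gamma_j=E_1+\dots+E_j$.

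Given $I\ge i$, the remaining noise events form a uniform pairing that avoids the set $F$ of remaining noise tuples above $f_i$. The Lemma therefore bounds $q_i$.

For $i\le I$, every event above $f_i$ either lies in $S$ or is one of $y_1,\dots,y_{j-1}$. None of these shares a record with $f_i$ or with a member of $F$. Hence $f_i$ is live, and the number $c$ in the Lemma is at most $c(f_i)$. Also $k(f_i)\ge j-1$, so $m\ge n-s-k(f_i)$. It follows that

$$q_i\le1/B(f_i),\qquad E_j\le\sum_{i\le I}w(f_i).\tag{11}$$

Different values of $j$ use different tuples. If $y_j=z_k$, then $\Gamma_j$ is therefore at most the total weight of the live tuples at or above $z_k$ that consist only of noise records. Such a tuple is owned by a noise event, and exactly $j-1$ of $z_1,\dots,z_{k-1}$ are noise events. This proves (a).

In case (b), $f_1,\dots,f_I$ are all the live tuples below $y_{j-1}$ and at or above $y_j$. For each of them $m=n-k(f_i)$ and $c=c(f_i)$, and the Lemma holds with equality. So (11) holds with equality. ∎

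### A. Significance of a population

To test for the presence of any signal, set $s=0$. Let $T$ be a statistic, fixed in advance, that does not increase when any of $\Lambda_1,\dots,\Lambda_K$ increases. Put $G(t)=P[T(\Gamma_1,\dots,\Gamma_K)\ge t]$. In noise, (9) gives $T(\Lambda)\le T(\Gamma)$, so

$$P[\,G(T(\Lambda))\le\alpha\,]\le\alpha\qquad\text{for every }\alpha\in(0,1).\tag{12}$$

Thus $G(T(\Lambda))$ is a valid FAP, and $G$ does not depend on the detectors. Equality holds in case (b) if $T(\Gamma)$ has a continuous distribution. Choosing $T=-\min_{N\le K}P(N|\Lambda_N)$ gives a rigorous form of event stacking.

A statistic that uses every event's value can do better. Let

$$g(x)=\frac1{x\ln^2(e^2/x)}\quad(0<x\le1),\qquad g(x)=0\quad(x>1).$$

This function is nonincreasing and has integral $1/2$. For a Poisson process, $\mathbb E\prod_j[1+g(\Gamma_j)]=e^{1/2}$. By (9) and Markov's inequality,

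$$p=\min\Big\{1,\;e^{1/2}\prod_{k}\,[1+g(\Lambda_k)]^{-1}\Big\}\tag{13}$$

is a valid FAP. The product has the form of the mixture likelihood ratio of Ref. [13]. Its validity here requires no model of either signals or noise.

### B. Number of signals in a catalog

Now let $s$ be an upper bound on the number of signal segments. Choose numbers $t_j$ such that $\Gamma_j>t_j$ for all $j$, with probability at least $1-\alpha$. If $\Pi(t)$ counts the arrivals, two standard choices are

$$t_j=\alpha j,\qquad t_j=\frac{\theta j-\ln(1/\alpha)}{e^\theta-1}\quad(\theta>0).$$

They follow from the maximal inequality applied to the reverse martingale $\Pi(t)/t$ and to the martingale $\exp[\theta\Pi(t)-(e^\theta-1)t]$, respectively. Similar boundaries are used for independent $p$-values in Ref. [18].

Start from $\bar V_0=0$. At event $k$, put $j=\bar V_{k-1}+1$ and

$$\bar V_k=\begin{cases}j&\text{if }\Lambda_{k,j}>t_j,\\ j-1&\text{otherwise}.\end{cases}\tag{14}$$

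**Corollary.** With probability at least $1-\alpha$, for every $k$ at once, at least $k-\bar V_k$ of the $k$ loudest events lie in signal segments.

*Proof.* Suppose that $\Gamma_j>t_j$ for all $j$, and consider the first $k$ at which the number of noise events exceeds $\bar V_k$. Then $z_k$ is the $j$th noise event with $j=\bar V_{k-1}+1$, and $\bar V_k=j-1$. But (9) gives $\Lambda_{k,j}\ge\Gamma_j>t_j$, which contradicts (14). ∎

With $t_j=\alpha j$, the bound stays at zero for as long as hierarchical removal with weights (3) keeps accepting events at threshold $\alpha$. It then continues into the marginal events at no further cost in confidence. The length of the catalog may be chosen after seeing the data.

### C. The best attainable significance

Suppose that the detectors are independent, and that each has independent noise records with one continuous distribution of loudness. Describe a record by its noise tail probability $u$, so that noise is uniform on $[0,1]$. Let there be $N$ signals, with signal $l$ having $u\le\epsilon_{d,l}$ in detector $d$. Define

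$$\lambda_l=n\prod_{d=1}^D\max(\epsilon_{d,l},1/n),\qquad P_*=\prod_{l=1}^N\min(1,\lambda_l).\tag{15}$$

The number $\lambda_l$ is the expected count of noise events that are as loud in every detector, with tail probabilities floored at one record.

Order the tuples by increasing product of their single-detector ranks [19]. This is a product statistic with $\mathcal L_d$ equal to the reciprocal rank. It requires no knowledge of the noise, of $N$, or of the $\epsilon_{d,l}$.

**Theorem 2.** Let $n\ge\max\{2N,[4D(D-1)]^D\}$, $0<\delta<1/2$ and $H=1+\ln n$.

(a) For every such population, with probability at least $1-\delta$, the FAP (13) satisfies

$$p\le e^{1/2}\,(C_1H^{D+1})^N\,P_*,\qquad C_1=2D^2N(N+1)^D/\delta.$$

(b) Let $p'$ be any FAP that is valid for all noise of this kind. Place the signals at random distinct times, with independent $u$ uniform on $[0,\epsilon_{d,l}]$. Then, with probability at least $1-2\delta$,

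$$p'>\delta\,C_2^{-N}P_*,\qquad C_2=4N(2e)^D/\delta.$$

*Proof of (a).* Consider an event $z_k$ with rank product $\pi$, and put $\mu=\pi H^{D-1}/n^{D-1}$. Summing over the ranks in detectors $2,\dots,D$ shows that at most $\pi H^{D-1}$ tuples have product at most $\pi$.

Suppose that $\mu\le1/4$. Then $c(e)+1\le n^{D-1}/4$ for every live $e\succeq z_k$. Each event above $e$ has a record of rank at most $\pi^{1/D}$, so $k(e)\le Dn^{1-1/D}$. By the condition on $n$,

$$[n-k(e)]^{D-1}\ge n^{D-1}\,[1-D(D-1)n^{-1/D}]\ge\tfrac34n^{D-1}.$$

Equation (5) now gives $w(e)\le2/n^{D-1}$, and so $\Lambda_k\le2\mu$. Since $\mu\ge n^{-(D-1)}$, we have $\ln(e^2/2\mu)\le DH$. Therefore

$$[1+g(\Lambda_k)]^{-1}\le\min\{1,\;2D^2H^2\mu\}.\tag{16}$$

For $\mu>1/4$ the right side equals 1, so (16) holds for every event.

The rank of signal $l$ in detector $d$ is at most $N$ plus the number of noise records with $u\le\epsilon_{d,l}$. These upper bounds are independent between detectors, with means at most $(N+1)\,n\max(\epsilon_{d,l},1/n)$. By Markov's inequality and a union bound, with probability at least $1-\delta$ every signal has

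$$\pi_l/n^{D-1}\le N(N+1)^D\lambda_l/\delta.$$

Multiplying (16) over the signals proves (a).

*Proof of (b).* Let $P$ be the law with signals. Let $Q$ be the noise-only law in which the records of detector $d$ are independent with density

$$\phi_d(u)=1-\frac Nn+\frac1n\sum_l\frac{\mathbf 1\{u\le\epsilon_{d,l}\}}{\epsilon_{d,l}}.$$

The density of $P$ is an average over the ordered choices of $N$ distinct signal times, of which there are at least $(n/2)^N$. Let $K_l$ count the times at which $u\le\epsilon_{d,l}$ in every detector $d$. At most $\prod_lK_l$ choices contribute to the average.

For a contributing choice, each signal record adds to $dP/dQ$ a factor

$$\frac1{\epsilon_{d,l}\,\phi_d(u)}\le\frac2{\max(\epsilon_{d,l},1/n)}.$$

The other records together add a factor of at most $(1-N/n)^{-D(n-N)}\le e^{DN}$. Hence

$$\frac{dP}{dQ}\le\prod_l\frac{2(2e)^DK_l}{\lambda_l}.\tag{17}$$

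Under $P$, the noise times contribute a mean of at most $\lambda_l$ to $K_l$. So with probability at least $1-\delta$, every $l$ has

$$K_l\le N+N\lambda_l/\delta\le2N\max(1,\lambda_l)/\delta.$$

In that case $dP/dQ\le C_2^N/P_*$. Since $Q(p'\le\alpha)\le\alpha$, we obtain

$$P(p'\le\alpha)\le\delta+\alpha\,C_2^N/P_*.$$

Taking $\alpha=\delta C_2^{-N}P_*$ proves (b). ∎

If every $\epsilon_{d,l}\ge1/n$, the proof of (b) also works with $\phi_d=1$. In that regime even exact knowledge of the noise distribution would gain at most a power of $\ln n$.

To compare exponents, fix $N$ and let $\lambda_l=n^{-x_l}$ with $x_1\ge\dots\ge x_N>0$. Theorem 2 shows that the optimal FAP is $n^{-\sum_lx_l+o(1)}$ and that (13) attains it. Stacking based on (8), even when given the values $\lambda_l$, reaches the exponent $\max_j jx_j$. For $x_l=x_1/l$ this is smaller by the factor $1+\frac12+\dots+\frac1N$. Calibrating any statistic by its rank among cyclic time slides limits the exponent to $D-1$, whereas (13) reaches $N(D-1)$ for loud signals.

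## IV. EXAMPLE

Take two detectors and $s=0$. Rank tuples by their record in detector 1, breaking ties by detector 2. This describes the top of a product ranking when detector 1 has glitches of widely different loudness.

The event $z_k$ contains the $k$th loudest record of detector 1. Let its partner have rank $r_k$ among the $m=n-k+1$ records left in detector 2. The weights (3) telescope to

$$\Lambda_k-\Lambda_{k-1}=-\ln\left(1-\frac{r_k-1+U_k}{m}\right).\tag{18}$$

*Noise only.* Here $r_k$ is uniform on $\{1,\dots,m\}$, so (18) is a unit exponential, as Theorem 1 requires. Suppose that we instead removed all louder events from the background. The expected count at $z_k$ would be $r_k/m\le1$ for every $k$. Equation (8) would then assign the ten loudest events a FAP of at most $1/10!=2.8\times10^{-7}$. Complete removal followed by stacking thus reports a $5\sigma$ population in pure noise with certainty.

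*Three marginal signals.* Take four days of one-second segments, so that $n=345\,600$. Let the three loudest events be signals with $r_k=345$. The all-samples counts are about $10^{-3}$ for the first event, above 1 for the second and above 2 for the third. Stacking these three gives no improvement on about $10^{-3}$. Removing confident events does not help, because the first has a false alarm rate of one per 11 years and stays in the background.

In contrast, each increment (18) is below $10^{-3}$. Hence $\Lambda_3<3\times10^{-3}$ and

$$P(3|\Lambda_3)<4.5\times10^{-9}.$$

After a trials factor of ten for examining $N\le10$, the FAP is below $4.5\times10^{-8}$. Three events of about $3\sigma$ each give a detection beyond $5\sigma$, with no extrapolation of the background.

## V. CONCLUSION

We have shown that a background measured from the search data can support Poisson statistics in finite samples. A candidate is removed from the background only below its own rank, and the remaining tuples are weighted by (3). The resulting law is exact for two detectors with a monotone ranking and no signals, and conservative in general. It gives a population FAP with the optimal exponent and a simultaneous confidence bound on the signal content of a catalog.

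The guarantees depend on assumption iii) or on the variants in Appendix B. Glitches that occur together in several detectors count as signals, as they do for time slides. The ranking may be trained on other data or on all records, but not on records selected by their coincidence status. The results are analytic, and we have not tested the method on detector data.

## APPENDIX A: NUMERICAL CONSIDERATIONS

For two detectors and a monotone ranking, tuples need not be enumerated. Between consecutive events, $m=n-s-k(e)$ is constant. Number the undeleted records by loudness. Suppose that lowering the threshold raises from $\nu_i$ to $\nu_i'$ the number of partners that put record $i$ of detector 1 above it. The tuple $(i,i')$ has $c=i+i'-2$, so the added weights sum to

$$\ln\frac{m-i+1-\nu_i}{m-i+1-\nu_i'}.$$

The sum is infinite if any added tuple has $B=1$. The event's own weight is added separately. All the $\nu_i$ are found in one pass through the two sorted lists, so $\Lambda_1,\dots,\Lambda_K$ cost $O(n\ln n+Kn)$ operations and need no time shifts.

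For a general ranking, the tuples above threshold must be enumerated, as in a time-slide analysis. Replacing $c(e)$ by an upper bound, such as the sum of $D$ per-record counters, only increases the weights and preserves (9).

## APPENDIX B: WEAKER ASSUMPTIONS

The proof of Theorem 1(a) needs only a bound on $q_i$. It therefore extends in three ways.

*Slow changes in the noise.* Suppose that iii) holds only for permutations within epochs fixed in advance. Keep the tuples that lie within one epoch, and evaluate $n$, $s$, $k(e)$ and $c(e)$ in that epoch. Under the conditioning in the proof, the pairings of different epochs are independent, so the Lemma applies to each. The noise distribution may then change arbitrarily between epochs, even in all detectors together.

*Dependence between segments.* Suppose that, given $\mathcal G$, any two pairings that differ in at most $D$ events have probabilities within a factor $\kappa$ of each other. Each $M$ in the proof of the Lemma yields itself and at least $B-1$ other allowed pairings, each at least $1/\kappa$ times as probable as $M$. So (9) holds if $1/B$ in (3) is replaced by $\kappa/(\kappa+B-1)$.

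For example, let the detectors have independent Markov noise, with initial and transition densities between $p_->0$ and $p_+$ relative to a common measure. Condition also on the noise underlying the signals. Changing $D$ events alters at most $2D(D-1)$ factors of the joint density. Hence $\kappa=(p_+/p_-)^{2D(D-1)}$ suffices, for every $n$.

*Shifts shorter than a segment.* Suppose that the law is also unchanged when individual noise records are rotated cyclically by multiples of a fixed fraction of the segment. This holds for Poisson trigger times. Store each record in a random reference rotation. Every tuple then has $J$ relative alignments, which form an additive group, and we rank aligned tuples. Given the stored lists, the noise events have independent uniform alignments.

In the proof of the Lemma, give $W_0$ any alignment $\gamma$. For $t\ge1$, give $W_t$ the alignment $\gamma+\gamma_t$, where $\gamma_t$ is that of $e_t$. This produces $Jm^{D-1}$ disjoint classes, and $M$ can still be recovered from $M'$. So (9) holds with $J[n-s-k(e)]_+^{D-1}$ in (2), where $c$ now counts aligned tuples. A single event is then resolved as finely as by time slides with the same step.
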